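# A short martingale proof of the isotropic local Marchenko–Pastur law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the isotropic and averaged local Marchenko–Pastur laws of Bloemendal, Erdős, Knowles, Yau and Yin, with their optimal error bounds. We add the rows of the matrix one at a time while moving the spectral parameter along a straight line. The resolvent is then a martingale, up to a drift controlled by one Gronwall inequality. The only probabilistic theorem we quote is Burkholder's inequality. The proof makes no distinction between bulk, edges and aspect ratios, and it works on the whole upper half-plane. The same argument, with the rows revealed in random order, proves the isotropic law for generalized Wigner matrices.

## 1. Introduction

### 1.1 The theorems

Write $z=E+i\eta$ with $\eta>0$, and $\|\xi\|_p=(\mathbb E|\xi|^p)^{1/p}$. As in [1], $\xi\prec\zeta$ means that for all $\varepsilon,D>0$ we have $\mathbb P(\xi>N^\varepsilon\zeta)\le N^{-D}$ for $N\ge N_0(\varepsilon,D)$. For an $N\times N$ resolvent $G(z)$ and a Stieltjes transform $m(z)$, the *local law* is the pair of estimates

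$$
|v^*G(z)w-m(z)\,v^*w|\prec\sqrt{\frac{\operatorname{Im}m(z)}{N\eta}}+\frac1{N\eta},
\qquad
\Big|\frac1N\operatorname{Tr}G(z)-m(z)\Big|\prec\frac1{N\eta},
\tag{1}
$$

uniformly in deterministic unit vectors $v,w\in\mathbb C^N$.

Let $\phi=M/N$, and let $m_\phi$ be the Stieltjes transform of the Marchenko–Pastur law, normalized as in [1]. We use only that this law is a probability measure and that $m_\phi$ solves its defining equation, which can be written as

$$
z=-\frac1{m_\phi}+\frac{\phi^{1/2}}{1+\phi^{-1/2}m_\phi}.
\tag{2}
$$

**Theorem 1.** *Let $X$ be an $M\times N$ matrix, $M\le N^{C_0}$, with independent complex entries satisfying*

$$
\mathbb EX_{i\mu}=0,\qquad \mathbb E|X_{i\mu}|^2=(MN)^{-1/2},\qquad \|(MN)^{1/4}X_{i\mu}\|_p\le C_p\quad\text{for all }p\ge2.
$$

*Then (1) holds for $G(z)=(X^*X-z)^{-1}$ and $m=m_\phi$, uniformly in all $z$ with $\eta>0$.*

This contains the main theorem of [1], Theorem 2.4. That theorem assumes in addition that $M\ge N^{1/C_0}$, that $|z|\ge\omega$, that $\min(M,N)^{-1+\omega}\le\eta\le\omega^{-1}$, and that $E$ is within $\omega^{-1}$ of a spectral edge.

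We also prove the companion result, [1, Theorem 2.12].

**Theorem 2.** *Let $H$ be an $N\times N$ Hermitian matrix whose entries $(H_{ij})_{i\le j}$ are independent and centred, with $\|\sqrt N H_{ij}\|_p\le C_p$ for all $p\ge 2$. Suppose that $s_{ij}=\mathbb E|H_{ij}|^2$ satisfies $C_0^{-1}\le Ns_{ij}\le C_0$ and $\sum_js_{ij}=1$. Fix $\omega\in(0,1)$. Then (1) holds for $G(z)=(H-z)^{-1}$ and the Stieltjes transform $m$ of the semicircle law, uniformly in $|E|\le\omega^{-1}$, $0<\eta\le\omega^{-1}$.*

### 1.2 Previous proofs

Local laws on the optimal scale go back to Erdős, Schlein and Yau [2]. Pillai and Yin [3] proved the entrywise law for covariance matrices, and Knowles and Yin [4] proved the first isotropic law, for Wigner matrices. The routes to (1) known to us are the following.

- **The original proof** [1] starts with an entrywise law. This takes a self-consistent equation, its stability analysis, a continuity argument in $\eta$, and the fluctuation averaging theorem of [5]. The isotropic law then follows from a graphical expansion of high moments. Fan, Ma, Paquette and Wang [6] use a tensor-network expansion to allow dependent coordinates.
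- **Comparison.** Knowles and Yin [7] start from an entrywise law and interpolate between entry distributions, bootstrapping in $\eta$.
- **Cumulant expansion.** He, Knowles and Rosenthal [8] bypass the entrywise law for Hermitian matrices with independent entries. They use recursive high-moment estimates, self-improving bounds, and a separate stability step.
- **Characteristics.** Pastur's method [9] couples a diffusion of the matrix to a motion of $z$; see [10, 11]. Von Soosten and Warzel [11] obtain a short proof of the weak bulk law for Wigner entries with a regular density. For general entries, the zigzag strategy [12] alternates the flow with comparison steps that remove its Gaussian component. The recent zigzag proof for covariance matrices by Ma and Misiakiewicz [13] assumes $M\asymp N$ and also uses fluctuation averaging. For the bulk of Erdős–Rényi graphs, Henheik and Knowles [14] avoid comparison by using a Bernoulli process.

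Several of these works treat models that we do not consider, such as general population covariances.

### 1.3 What is new

The contribution is the proof. Theorem 1 follows from four elementary lemmas (Section 2) and one stopping-time argument (Section 3). We use no prior local or global law, no stability analysis, no fluctuation averaging theorem, no graphical or cumulant expansion, and no comparison with another ensemble. We do not even need the location of the spectral edges or the asymptotics of $m_\phi$. As a by-product, the restrictions on $z$ in [1] disappear. (For earlier local laws at the hard edge, see [15].)

The ingredients have a history. Adding rank-one terms one at a time goes back to Marchenko and Pastur [16]. Shifting a real spectral parameter at each step is the barrier method of [17, 18]. Cheng and Montanari [19] use such a shift, on the negative real axis, to make the resolvent an approximate martingale. The Gronwall argument based on the Ward identity comes from the method of characteristics [10, 11, 12], and the aim of flowing directly to the target ensemble is shared with [11, 14]. Lemma 4 is a form of the usual monotonicity argument in $\eta$ [20].

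Our observation is that the rank-one scheme, run along a deterministic *complex* line, gives the optimal errors as soon as $N\eta\operatorname{Im}m\ge N^\varepsilon$. For Theorem 2 we add one device, a random order of the rows, which replaces the stability analysis of the variance profile.

We do not revisit the further results of [1] on rigidity, delocalization and improved bounds outside the spectrum.

**Conventions.** Fix $\varepsilon\in(0,1/20)$, put $L=N^\varepsilon$, and let $N$ be large. An event holds *with high probability* (w.h.p.) if for every $D$ it fails with probability at most $N^{-D}$ for $N\ge N_0(\varepsilon,D)$, uniformly in $z$ and $v$. We write $a\lesssim b$ for $a\le Cb$. Constants depend only on those in the theorems and, in $L^p$ bounds, on $p$. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm, and $\operatorname{Im}A=(A-A^*)/2i$.

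## 2. Four elementary lemmas

Burkholder's inequality [21] states that $\|\sum d_k\|_p\lesssim\|(\sum|d_k|^2)^{1/2}\|_p$ for martingale differences $d_k$ and $p\ge2$. By the triangle inequality in $L^{p/2}$,

$$
\Big\|\sum_kd_k\Big\|_p^2\lesssim\sum_k\|d_k\|_p^2.
\tag{3}
$$

**Lemma 1 (linear and quadratic forms).** *Let $x$ have independent centred entries with $\|x_i\|_p\le C_p$ for all $p\ge2$. For deterministic $y$ and $A$,*

$$
\|y^*x\|_p\lesssim|y|,\qquad \|x^*Ax-\mathbb E\,x^*Ax\|_p\lesssim\|A\|_{\rm HS}.
$$

*Proof.* The first bound is (3). For the second, apply (3) to the martingale differences

$$
A_{jj}(|x_j|^2-\mathbb E|x_j|^2)+\bar x_j\sum_{i<j}A_{ji}x_i+x_j\sum_{i<j}A_{ij}\bar x_i,
$$

and estimate them using independence and the first bound. ∎

**Lemma 2 (Ward bounds).** *Let $G=(W-Z)^{-1}$, where $W$ is Hermitian and $\operatorname{Im}Z\ge\eta I$ with $\eta>0$. Then $\|G\|\le1/\eta$ and*

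$$
G(\operatorname{Im}Z)G^*=G^*(\operatorname{Im}Z)G=\operatorname{Im}G.
\tag{4}
$$

*Let $B\ge0$ and $t=\operatorname{Im}\operatorname{Tr}BG$. Then $\|GB^{1/2}\|_{\rm HS}^2$ and $\|B^{1/2}G\|_{\rm HS}^2$ are at most $t/\eta$. Moreover, for every matrix $Y$,*

$$
|\operatorname{Tr}BGYG|\le\|Y\|\frac t\eta,
\qquad
\|GBG\|_{\rm HS}\le\min\Big\{\frac t\eta,\ \sqrt{\frac{\|B\|\,t}{\eta^3}}\Big\}.
$$

*Proof.* The norm bound follows from $|y^*(W-Z)y|\ge\eta|y|^2$. The resolvent identity gives (4), so $GG^*$ and $G^*G$ are at most $\eta^{-1}\operatorname{Im}G$. This proves the two bounds involving $B^{1/2}$. For the last two, write $\operatorname{Tr}BGYG=\operatorname{Tr}(B^{1/2}G)Y(GB^{1/2})$ and $GBG=(GB^{1/2})(B^{1/2}G)$. ∎

**Lemma 3 (Gronwall).** *Let $\alpha,\beta,h_k,\Lambda_k\ge0$ and $n_{k-1}=(1+h_k)n_k>0$. Suppose that for $0\le k\le K$,*

$$
\Lambda_k\le\frac\alpha{n_k}+\sum_{i=1}^k(h_i+\beta)\Lambda_{i-1}.
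$$

*Then $n_k\Lambda_k\le\alpha e^{\beta k}\big(1+\sum_{i=1}^k(h_i+\beta)\big)$ for $0\le k\le K$.*

*Proof.* Let $U_k$ be the sum in the hypothesis. Then $U_k\le(1+h_k+\beta)U_{k-1}+(h_k+\beta)\alpha/n_{k-1}$. Hence $n_kU_k\le(1+\beta)n_{k-1}U_{k-1}+(h_k+\beta)\alpha$. Iterate from $U_0=0$. ∎

The last lemma lets us assume that $n(z):=N\eta\operatorname{Im}m(z)$ is large.

**Lemma 4 (reduction).** *To prove either theorem, it suffices to show the following. For every unit vector $v$ and every $z$ in the stated domain with $n(z)\ge L^{10}$, w.h.p.*

$$
\Big|\frac1N\operatorname{Tr}G-m\Big|\lesssim L^4\,\frac{\operatorname{Im}m}{n(z)},
\qquad
|v^*Gv-m|\lesssim L^3\,\frac{\operatorname{Im}m}{\sqrt{n(z)}}.
\tag{5}
$$

*Proof.* By polarization we may take $w=v$ in (1). Since $\varepsilon$ is arbitrary, fixed powers of $L$ are harmless. So (5) gives (1) where $n(z)\ge L^{10}$.

Suppose $n(z)<L^{10}$. In Theorem 1 we have $n(E+iy)\to N$ as $y\to\infty$, and in Theorem 2 we have $n(E+i/\omega)\gtrsim N$. By continuity, the domain contains a point $z'=E+iy$ with $y>\eta$ and $n(z')=L^{10}$.

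For real $t$ we have $|t-z|\ge(\eta/y)|t-z'|$. So the Stieltjes transform $g$ of any probability measure $\mu$ satisfies

$$
|g(z)-g(z')|\le\int\frac{y\,\mu(dt)}{|t-z||t-z'|}\le\frac y\eta\operatorname{Im}g(z').
$$

Apply this to $m$, and to $g=v^*Gv$ or $g=N^{-1}\operatorname{Tr}G$. By (5), w.h.p. $|g(z')-m(z')|\le\operatorname{Im}m(z')$. Therefore

$$
|g(z)-m(z)|\le\frac{4y}\eta\operatorname{Im}m(z')=\frac{4L^{10}}{N\eta}.\qquad∎
$$

## 3. Proof of Theorem 1

Multiply $X^*X$ and $z$ by $\sqrt{MN}$, and divide $m_\phi$ by $\sqrt{MN}$. This changes neither $n(z)$ nor the claim (5). Let $x_1,\dots,x_M\in\mathbb C^N$ be the columns of $(MN)^{1/4}X^*$. They are independent and $\mathbb Ex_kx_k^*=I$. In the new units, (2) gives

$$
G=\Big(\sum_{k=1}^Mx_kx_k^*-z\Big)^{-1},\qquad z=-\frac1m+Ma,\qquad\text{where }a:=\frac1{1+Nm}.
$$

Fix a unit vector $v$ and a point $z$ with $n(z)\ge L^{10}$. Put $\rho=\operatorname{Im}m$.

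### Step 1. The path

For $0\le k\le M$ define

$$
z_k=-\frac1m+ka,\qquad R_k=\Big(\sum_{i\le k}x_ix_i^*-z_k\Big)^{-1}.
$$

Then $R_0=mI$ and $R_M=G$. We must show that $R_k$ hardly moves.

Let $b=-\operatorname{Im}a=N\rho|a|^2>0$, and set

$$
\eta_k=\operatorname{Im}z_k=\eta+(M-k)b,\qquad n_k=N\rho\,\eta_k,\qquad h_k=\frac b{\eta_k}.
$$

Then $n_{k-1}=(1+h_k)n_k$, so $n_k$ decreases to $n_M=n(z)\ge L^{10}$. Since $|1+Nm|\ge N\rho$,

$$
N\rho|a|=\sqrt{h_kn_k}\le1,\qquad \frac{|a|}{\eta_k}=\sqrt{\frac{h_k}{n_k}}\le\frac1{n_k}.
\tag{6}
$$

Also $h_M\le1$, and $h_k\le1/(M-k)$ for $k<M$. Hence $\sum_kh_k\le2+\log M\le L$.

We test $R_k$ against two matrices $B$, each with its own exponent $\gamma$:

$$
B=I/N,\quad\gamma=1;\qquad\qquad B=vv^*,\quad\gamma=1/2.
$$

Write $\langle Y\rangle=\operatorname{Tr}BY$, and define the relative errors

$$
u_k=u_k^B=\frac{\langle R_k\rangle-m}\rho,\qquad \Lambda_k=|u_k^{I/N}|.
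$$

Note that $u_0=0$. Let $\tau$ be the first $k$ at which

$$
\Lambda_k>n_k^{-1/2}\qquad\text{or}\qquad|u_k^{vv^*}|>1,
\tag{7}
$$

and put $\tau=M$ if there is none. The event $\{k\le\tau\}$ belongs to $\mathcal F_{k-1}=\sigma(x_1,\dots,x_{k-1})$.

### Step 2. An exact formula for one step

Write $x=x_k$, $R=R_{k-1}$ and $Q=(\sum_{i<k}x_ix_i^*-z_k)^{-1}$. Moving the spectral parameter takes $R$ to $Q$. The resolvent identity $Q-R=aQR$ gives

$$
Q-R=aR(I+aQ)R=aQ^2-a^2QRQ.
\tag{8}
$$

Adding $xx^*$ takes $Q$ to $R_k$. By the Sherman–Morrison formula,

$$
R_k=Q-\frac{Qxx^*Q}{1+x^*Qx}.
$$

Define three $\mathcal F_{k-1}$-measurable quantities,

$$
f=\frac a\rho\langle Q^2\rangle,\qquad r=-\frac{a^2}\rho\langle QRQ\rangle,\qquad\theta=a(\operatorname{Tr}Q-Nm),
$$

and two quadratic forms that are centred given $\mathcal F_{k-1}$,

$$
\xi=a(x^*Qx-\operatorname{Tr}Q),\qquad\zeta=\frac a\rho(x^*QBQx-\operatorname{Tr}QBQ).
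$$

With $\delta=\theta+\xi$ we have $a(1+x^*Qx)=1+\delta$. Therefore

$$
\begin{aligned}
u_k-u_{k-1}&=r+f-\frac{f+\zeta}{1+\delta}\\
&=\underbrace{f\theta}_{\text{drift}}
+\underbrace{(f\xi-\zeta)}_{\text{martingale difference}}
+\underbrace{\Big(r-\delta\,\frac{f\delta-\zeta}{1+\delta}\Big)}_{\text{remainder}}.
\end{aligned}
\tag{9}
$$

The leading term $f$ has cancelled. This is the reason for the choice of $a$.

### Step 3. The size of the terms

Let $k\le\tau$, so that $\operatorname{Im}\langle R\rangle\le2\rho$. Lemma 2, (6) and the first identity in (8) give $|\langle Q-R\rangle|\le4\rho/n_k$. Thus

$$
q^B:=\frac{|\langle Q\rangle-m|}\rho\le|u^B_{k-1}|+\frac4{n_k}.
$$

In particular, $\operatorname{Im}\langle Q\rangle\le3\rho$ for both $B$, and $q^{I/N}\le2n_k^{-1/2}$. By Lemma 2 and (6),

$$
|f|\le\sqrt{\frac{h_k}{n_k}}\,(1+q^B),\qquad|\theta|=\sqrt{h_kn_k}\;q^{I/N},\qquad|r|\le\frac{3h_k}{n_k}.
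\tag{10}
$$

Take $L^p$ norms conditionally on $\mathcal F_{k-1}$. Lemmas 1 and 2 give

$$
\|\xi\|_p\lesssim|a|\sqrt{\frac{N\rho}{\eta_k}}=\sqrt{h_k},
\qquad
\|\zeta\|_p\lesssim\frac{|a|}{\eta_k}\min\Big\{1,\sqrt{\frac{\|B\|}{\rho\eta_k}}\Big\}\le\frac{\sqrt{h_k}}{n_k^\gamma}.
$$

Since $h_k\le1/n_k$, we have shown, with $\sigma_k=h_k$, that

$$
|r|\lesssim\frac{h_k}{n_k},\qquad
|\theta|+\|\xi\|_p\lesssim\sqrt{h_k},\qquad
\sqrt{h_k}\,|f|+\|\zeta\|_p\lesssim\frac{\sqrt{\sigma_k}}{n_k^\gamma}.
\tag{11}
$$

The weight $\sigma_k$ has its own name only because Section 4 reuses the next step. That step needs just that $\sigma_k$ is deterministic, $\sigma_k\ge h_k$, and $\sum_k\sigma_k\le L$.

### Step 4. Summing the steps

Attach the index $k$ to the quantities of Step 2, and set them to zero for $k>\tau$. Then $d_k=f_k\xi_k-\zeta_k$ are martingale differences. Since $n_k$ is decreasing, (3) and (11) give $\|\sum_{i\le k}d_i\|_p\lesssim L^{1/2}n_k^{-\gamma}$.

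Apply Markov's inequality with $p$ large, and a union bound. W.h.p., for all $k$ and $B$,

$$
|\xi_k|\le L\sqrt{h_k},\qquad|\zeta_k|\le L\frac{\sqrt{\sigma_k}}{n_k^\gamma},\qquad\Big|\sum_{i\le k}d_i\Big|\le\frac L{n_k^\gamma}.
$$

We work on this event from now on. There

$$
|\delta_k|\lesssim L\sqrt{h_k}\lesssim L^{-4},\qquad|f_k\delta_k-\zeta_k|\lesssim L\sqrt{\sigma_k}\,n_k^{-\gamma}.
$$

So the remainder in (9) is $O(L^2\sigma_kn_k^{-\gamma})$. Summing (9) gives

$$
|u_k|\le\sum_{i=1}^k|f_i\theta_i|+\frac{CL^3}{n_k^\gamma}\qquad(k\le\tau).
\tag{12}
$$

### Step 5. The drift

For $B=vv^*$, (10) gives $|f_i\theta_i|\lesssim h_in_i^{-1/2}$. So (12) yields

$$
|u_k^{vv^*}|\lesssim L^3n_k^{-1/2}\qquad(k\le\tau).
\tag{13}
$$

For $B=I/N$, the quantity $q=q^{I/N}$ at step $i$ satisfies $q\le\Lambda_{i-1}+4/n_i$ and $q^2\le4/n_i$. So (10) gives

$$
|f_i\theta_i|\le h_i(q+q^2)\le h_i\Lambda_{i-1}+\frac{8h_i}{n_i}.
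$$

It is essential that the coefficient of $h_i\Lambda_{i-1}$ is exactly $1$. Now (12) becomes

$$
\Lambda_k\le\sum_{i=1}^kh_i\Lambda_{i-1}+\frac{CL^3}{n_k},
$$

and Lemma 3 with $\beta=0$ gives

$$
\Lambda_k\lesssim L^4n_k^{-1}\qquad(k\le\tau).
\tag{14}
$$

Since $n_k\ge L^{10}$, the bounds (13) and (14) exclude both alternatives in (7) at $k=\tau$. Hence $\tau=M$. At $k=M$, these bounds are exactly (5). By Lemma 4, Theorem 1 is proved. ∎

**Remark.** The vectors $x_k$ entered only through their independence, the identity $\mathbb Ex_kx_k^*=I$, and the bound $\|x_k^*Ax_k-\operatorname{Tr}A\|_p\lesssim\|A\|_{\rm HS}$. So Theorem 1 holds under these assumptions alone. For $M\asymp N$ and regular spectral domains, the isotropic law under such a hypothesis was first proved in [13].

## 4. Proof of Theorem 2

We follow the same five steps, with the Schur complement formula in place of Sherman–Morrison. Fix a unit vector $v$ and a point $z$ in the domain with $n(z)\ge L^{10}$. Put $\rho=\operatorname{Im}m$.

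The equation $-1/m=z+m$ gives $\rho=|m|^2(\eta+\rho)$. Hence $|m|\le1$, and then $|m|\ge1/(|z|+1)$. It follows that $\eta\lesssim\rho\le1$.

### Step 1. The path

Let $S_l=\operatorname{diag}(s_{1l},\dots,s_{Nl})$. Then $\operatorname{Tr}S_l=1$, $\sum_lS_l=I$ and $\|S_l\|\le C_0/N$.

Let $\pi$ be a uniformly random permutation of $\{1,\dots,N\}$, independent of $H$. Put

$$
T_k=\{\pi(1),\dots,\pi(k)\},\qquad D_k=\sum_{l\notin T_k}S_l,
$$

and let $P_k$ be the coordinate projection onto $T_k$. Let $R_k$ be the inverse of the $T_k\times T_k$ block of $H-z-mD_k$, extended by zeros to an $N\times N$ matrix. Thus $R_0=0$ and $R_N=G$.

Set

$$
\eta_k=\frac\eta{C_0}+\frac{N-k}N\rho,\qquad n_k=N\rho\,\eta_k,\qquad h_k=\frac\rho{N\eta_k}.
$$

As before, $n_{k-1}=(1+h_k)n_k$ and $\sum_kh_k\le2+\log N$. Also $n_N=n(z)/C_0\gtrsim L^{10}$. Since $\eta_k\lesssim\rho\le1$,

$$
h_kn_k=\rho^2,\qquad
\frac1N\lesssim h_k\le\frac1{N\eta_k}=\sqrt{\frac{h_k}{n_k}}=\frac\rho{n_k}.
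\tag{15}
$$

Moreover $\operatorname{Im}(z+mD_k)=\eta+\rho D_k\ge\eta_k/C_0$. So Lemma 2 applies with $\eta_k/C_0$ in place of $\eta$. Its bounds are unaffected by extension by zeros.

The test matrices are now $B=S_1,\dots,S_N$, with $\gamma=1$, and $B=vv^*$, with $\gamma=1/2$. Put

$$
u_k^B=\frac{\langle R_k-mP_k\rangle}\rho,\qquad\Lambda_k=\max_l|u_k^{S_l}|.
$$

Let $\tau$ be the first $k$ at which (7) holds, and put $\tau=N$ if there is none. In Steps 2–4 we condition on $\pi$, and $\mathcal F_k$ is generated by the $T_k\times T_k$ block of $H$.

### Step 2. One step

Write $j=\pi(k)$, $R=R_{k-1}$, $x=P_{k-1}He_j$ and $A=-mS_j$. The pair $(x,H_{jj})$ is independent of $\mathcal F_{k-1}$.

Let $Q$ be the inverse of the $T_{k-1}\times T_{k-1}$ block of $H-z-mD_k$, extended by zeros. Since $D_{k-1}=D_k+S_j$, we have $Q-R=QAR=RAQ$. Hence

$$
Q-R=R(A+AQA)R=QAQ-QARAQ.
\tag{16}
$$

The Schur complement formula gives

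$$
R_k=Q+g\,(Qx-e_j)(x^*Q-e_j^*),\qquad\frac1g=H_{jj}-z-m(D_k)_{jj}-x^*Qx.
$$

Define

$$
\begin{aligned}
\rho f&=\langle QAQ\rangle-mB_{jj},\\
\rho r&=-\langle QARAQ\rangle,\\
\theta&=m^2s_{jj}-m\operatorname{Tr}S_j(Q-mP_{k-1}),\\
\xi&=m\,(H_{jj}-x^*Qx+\operatorname{Tr}S_jQ),\\
\rho\zeta&=-m\,(x^*QBQx-\operatorname{Tr}S_jQBQ)+m\,(x^*QBe_j+e_j^*BQx).
\end{aligned}
$$

Again $f,r,\theta$ are $\mathcal F_{k-1}$-measurable, and $\xi,\zeta$ are conditionally centred. Put $\delta=\theta+\xi$. Using $(D_k)_{jj}=1-s_{jj}-\operatorname{Tr}S_jP_{k-1}$ and $-z-m=1/m$, we find $g=m/(1+\delta)$. Furthermore,

$$
\langle Q-R\rangle-mB_{jj}=\rho(r+f),\qquad m\,(x^*Q-e_j^*)B(Qx-e_j)=-\rho(f+\zeta).
$$

Therefore (9) holds verbatim.

### Steps 3 and 4. Sizes and summation

Put $\sigma_k=h_k+B_{jj}$. Since $\operatorname{Tr}B=1$, we have $\sum_k\sigma_k\le L$. For $B=S_l$ we have $\sigma_k\lesssim h_k\le1/n_k$, and for $B=vv^*$ we have $\sigma_k\le2$.

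Let $k\le\tau$. Then $\operatorname{Im}\langle R\rangle\le\rho(1+|u_{k-1}|)\le2\rho$. Lemma 2, (15) and (16) give $|\langle Q-R\rangle|\lesssim\rho/n_k$. Hence $\operatorname{Im}\langle Q\rangle\le3\rho$ for every test matrix. Summing over $B=S_l$ gives $\operatorname{Im}\operatorname{Tr}Q\le3N\rho$. By Lemma 2 and (15),

$$
\rho|f|\lesssim\sigma_k,\qquad|\theta|\le\rho\Big(\Lambda_{k-1}+\frac C{n_k}\Big)\lesssim\sqrt{h_k},\qquad|r|\lesssim\frac{h_k}{n_k}.
\tag{17}
$$

In particular, $\sqrt{h_k}\,|f|\lesssim\sigma_kn_k^{-1/2}\lesssim\sqrt{\sigma_k}\,n_k^{-\gamma}$.

Now apply Lemma 1 to $\sqrt N\,x$, followed by Lemma 2.

- We have $\|\xi\|_p\lesssim N^{-1/2}+N^{-1}\|Q\|_{\rm HS}\lesssim\sqrt{h_k}$.
- The quadratic part of $\zeta$ has $L^p$ norm $\lesssim\|QBQ\|_{\rm HS}/(N\rho)\lesssim\sqrt{h_k}\,n_k^{-\gamma}$.
- The linear part of $\zeta$ vanishes for $B=S_l$, because $Qe_j=Q^*e_j=0$. For $B=vv^*$ its $L^p$ norm is $\lesssim|v_j|(|Qv|+|Q^*v|)/(\rho\sqrt N)\lesssim|v_j|\,n_k^{-1/2}$.

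This proves (11). Step 4 of Section 3 now shows that (12) holds w.h.p. for all $N+1$ test matrices. The probability bound is uniform in $\pi$, so it also holds unconditionally.

### Step 5. The drift

For $B=vv^*$, (17) gives $|f_i\theta_i|\lesssim\sigma_in_i^{-1/2}$. So (13) follows as before.

Let $B=S_l$ and $k\le\tau$. Put $c_k=|\langle RS_jR\rangle|$, so that $c_k\lesssim h_k$ by Lemma 2. We have

$$
QAQ=R(I+AQ)A(I+QA)R=R(A+Y)R,\qquad\|Y\|\lesssim\frac1{N^2\eta_k}.
$$

By Lemma 2 and $|m|\le1$, it follows that $\rho|f|\le c_k+C_0/N+Ch_k/n_k$. Together with (17), this gives

$$
|f_k\theta_k|\le\Big(c_k+\frac{C_0}N\Big)\Lambda_{k-1}+\frac{Ch_k}{n_k}.
\tag{18}
$$

We need to replace $c_k$ by $h_k$ with constant exactly $1$. This is where the random order is used.

Condition on $H$ and $\pi(1),\dots,\pi(k-1)$. These determine $R$, $\Lambda_{k-1}$ and the event $\{k\le\tau\}$. The index $j$ is uniform among the $Nt$ remaining indices, where $t=(N-k+1)/N$. Let $\bar c_k$ be the conditional mean of $c_k$. By Cauchy–Schwarz, $c_k\le\frac12\langle RS_jR^*+R^*S_jR\rangle$, so

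$$
\bar c_k\le\frac1{2Nt}\langle RD_{k-1}R^*+R^*D_{k-1}R\rangle.
$$

Since $D_{k-1}\le C_0t$ and $\eta_{k-1}=\eta/C_0+t\rho$, we have $\eta_{k-1}D_{k-1}\le t(\eta+\rho D_{k-1})$. The Ward identity (4) therefore gives

$$
\bar c_k\le\frac{\operatorname{Im}\langle R\rangle}{N\eta_{k-1}}\le h_k(1+\Lambda_{k-1}).
$$

As $\Lambda_{k-1}^2\le1/n_k$, we get $\bar c_k\Lambda_{k-1}\le h_k\Lambda_{k-1}+h_k/n_k$.

The variables $\mathbf 1_{k\le\tau}(c_k-\bar c_k)\Lambda_{k-1}$ are martingale differences for the filtration $\sigma(H,\pi(1),\dots,\pi(k))$. They are bounded by $Ch_kn_k^{-1/2}\le C\sqrt{h_k}/n_k$. By (3), Markov's inequality and a union bound, w.h.p. their sum up to time $k$ is at most $L/n_k$, for all $k$ and $l$.

Insert these bounds and (18) into (12), and maximize over $l$:

$$
\Lambda_k\le\sum_{i=1}^k\Big(h_i+\frac{C_0}N\Big)\Lambda_{i-1}+\frac{CL^3}{n_k}\qquad(k\le\tau).
$$

Lemma 3 with $\beta=C_0/N$ gives (14). As before, (13) and (14) force $\tau=N$. Since $I/N$ is the average of the matrices $S_l$, the bounds at $k=N$ give (5). By Lemma 4, Theorem 2 is proved. ∎
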